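\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm U}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Representations in compact Lie groups\\ and the pro-$2$ completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
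\maketitle

\begin{abstract}
We prove three existence theorems for representations of finitely generated
groups in compact connected Lie groups, with no assumption on a presentation.
If the pro-$2$ completion of a group is free, then elements that are
independent in mod~$2$ homology can be given arbitrary values. More generally,
certain whole components of the representation space extend along every
homomorphism inducing an isomorphism of pro-$2$ completions. For $\SO(3)$ we
give a cup product criterion that allows any second Betti number and also
prescribes the Stiefel--Whitney class.
\end{abstract}

\section{Introduction}

Our subject is the construction of homomorphisms from a group $\pi$ to a
compact connected Lie group, taking given values on given elements. The usual
method goes back to Gerstenhaber and Rothaus \cite{GR}. One computes a degree
or an intersection number for the map defined by the relators of a
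presentation. This requires a presentation with very few relators. Thus the two
existence theorems of Fr\o yshov \cite{Fr} assume that $\pi$ is the fundamental
group of a finite $2$-complex with $b_2=0$ or $b_2=1$. One more relator makes
the equations overdetermined, even if it is invisible in every nilpotent
quotient, and the count then says nothing. We will see that, for counts
modulo~$2$, any number of such relators does no harm. What matters is the
pro-$2$ completion $\hat\pi$.

Homology and cohomology have coefficients in $\Z/2$ unless others are shown.
The class in $H_1(\pi)$ of an element $\ga\in\pi$ is written $\bar\ga$.

\begin{thm}\label{thm:free}
Let $\pi$ be a finitely generated group such that $\hat\pi$ is a free pro-$2$
group, as is the case if $H_2(\pi)=0$. Let $\ga_1,\dots,\ga_r\in\pi$ have
linearly independent classes in $H_1(\pi)$. If $G$ is a compact connected Lie
group, then the map
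\[\Hom(\pi,G)\to G^r,\qquad\phi\mapsto(\phi(\ga_1),\dots,\phi(\ga_r))\]
is surjective.
\end{thm}

Fr\o yshov compares his first theorem with the theorem of Stallings \cite{St}
on free subgroups, which needs only the vanishing of the second homology of the
group. Theorem~\ref{thm:free} gives Fr\o yshov's conclusion under the mod~$2$
form of Stallings' hypothesis. It also applies when the second homology is
large. For example, if all Milnor invariants of a link in $S^3$ vanish, then
the link group has the same lower central quotients as the free group on a
set of meridians \cite{Mi}. These meridians can therefore be sent to any
elements of $G$.

Theorem~\ref{thm:free} is a case of a general extension theorem. Call a
homomorphism $f:A\to B$ of finitely generated groups a \emph{$2$-equivalence}
if $\hat A\to\hat B$ is an isomorphism. By \cite{St} it suffices that $f$ be
bijective on $H_1$ and surjective on $H_2$. The space $\Hom(A,G)$ is the set of
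real points of an affine scheme $\cR(A)$ over $\R$. Components and nonsingular
points will refer to the underlying reduced scheme.
In Lemma~\ref{lemma:E} we attach to $G$ a finite $2$-group $G^E\subset G$. It
contains the $2$-torsion of a maximal torus, and for $\SO(3)$ it is a Klein
four-group.

\begin{thm}\label{thm:ext}
Let $f:A\to B$ be a $2$-equivalence and $G$ a compact connected Lie group. Let
$\rho:A\to G$ be a nonsingular point of $\cR(A)$ which either factors through a
free group or takes values in $G^E$, and let $Z$ be the irreducible component
containing $\rho$. Then some irreducible closed subvariety of $\cR(B)$ maps
dominantly to $Z$ with odd degree. Every representation $A\to G$ that is a
limit of nonsingular real points of $Z$ has the form $\phi\circ f$ for some
$\phi:B\to G$.
\end{thm}

Some condition on the component is needed, since the map from the binary
icosahedral group to the trivial group is a $2$-equivalence.

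\begin{cor}\label{cor:surface}
Let $f:A\to B$ be a $2$-equivalence, where $A$ is free or is the fundamental
group of a closed orientable surface of genus at least $2$. Then every
representation $A\to\U(N)$ extends to $B$, and $f$ induces an injection of
profinite completions.
\end{cor}

Our third theorem concerns $\SO(3)$. For a finite-dimensional vector space $V$
over $\Z/2$, let $\cA(V)$ be the symmetric algebra of $V$ modulo the fourth
powers of the elements of $V$. Let $e_1,\dots,e_d$ be a basis of $H_1(\pi)$ and
$\al_1,\dots,\al_d$ the dual basis. To $\si\in H_2(\pi)$ we assign the cubic
form
\[c(\si):=\sum_{a,b}\la\al_a\cup\al_b,\si\ra\,e_a^2e_b\in\cA(H_1(\pi)).\]
It does not depend on the basis, because $(v,w)\mapsto v^2w$ is bilinear.

\begin{thm}\label{thm:so3}
Let $\pi$ be finitely generated. Let $\si_1,\dots,\si_s$ be classes that span
$H_2(\pi)$, or more generally classes in $H_2(\pi)$ whose images span
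$H_2(\hat\pi)$. Suppose that $\ga_1,\dots,\ga_k\in\pi$ satisfy
\begin{equation}\label{eqn:hyp}
c(\si_1)\cdots c(\si_s)\,\bar\ga_1^3\cdots\bar\ga_k^3\neq0
\quad\text{in }\cA(H_1(\pi)).
\end{equation}
Then for all $\eta_1,\dots,\eta_s\in\Z/2$ and $t_1,\dots,t_k\in\SO(3)$ there is
a homomorphism $\phi:\pi\to\SO(3)$ with $\la w_2(\phi),\si_j\ra=\eta_j$ and
$\phi(\ga_i)=t_i$ for all $i,j$.
\end{thm}

For $s=1$, condition \eqref{eqn:hyp} says that the $\bar\ga_i$ are independent
and that the form $\la\al\cup\beta,\si_1\ra$ is non-zero on their annihilator.
This is the mod~$2$ version of the condition in the second theorem of
\cite{Fr}, where $\pi$ comes from a $2$-complex with $b_2=1$ and all $t_i=1$.

The prime $2$ is essential to our proofs. We do not recover the cases of
Fr\o yshov's theorems in which the relevant determinant is even, and we do not
know whether Theorem~\ref{thm:free} holds with rational homology in place of
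mod~$2$ homology.

These results apply directly to cobordisms. Let $W$ be a compact connected
topological manifold and $X$ a boundary component with $H_*(W,X)=0$. Then
$\pi_1(X)\to\pi_1(W)$ is a $2$-equivalence, so the flat connections on $X$
described in Theorem~\ref{thm:ext} extend over $W$. Gordon \cite{Go} and Daemi,
Lidman, Vela-Vick and Wong \cite{DLVW} extended flat connections over ribbon
concordances and ribbon homology cobordisms by means of \cite{GR}. There the
absence of $3$-handles supplies the required presentation. No handle
decomposition is used here.

The Gerstenhaber--Rothaus method has recently been extended in other
directions. Klyachko and Thom \cite{KT} solved singular equations using the
mod~$p$ cohomology of the commutator map on $\mathrm{PU}(p)$, and our
Section~\ref{sec:cubic} is a variant of their calculation for $p=2$. Nitsche
and Thom \cite{NT} brought in coverings of the presentation complex, and
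\cite{OA} solves nonsingular systems over arbitrary groups. Each of these works
puts a homological condition on the complex formed by all the relators. Closer
to our problem is Levine's study \cite{Le} of unitary representations of the
algebraic closure of a free group, where representations through groups of
prime power order play a special role. We also recall references in that
context to unpublished work of Vogel on representations of link groups. We have
not seen this work, and it may overlap with Theorem~\ref{thm:free} for unitary
groups when $H_2(\pi;\Z)=0$.

The idea of the proof is as follows. An elementary abelian $2$-group $E$ acts
on $G$ in such a way that the fixed representations take values in a finite
$2$-group. Near such a representation, $\cR(\pi)$ depends only on $\hat\pi$. On
the other hand, the parity of the degree of a single irreducible component can
be read off at the fixed points of $E$. So the other components, about which we
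know nothing, need not be considered. The localization is done with invariant
valuations. It is a real variant of the going-down argument of Koll\'ar and
Szab\'o \cite{KS}, in the spirit of algebraic proofs of the Borsuk--Ulam
theorem such as \cite{Kn}.

Section~\ref{sec:val} collects what we need about valuations.
Section~\ref{sec:local} constructs $E$ and describes $\cR(\pi)$ near its fixed
points. Theorems~\ref{thm:free} and~\ref{thm:ext} are proved in
Section~\ref{sec:ext}, together with a version for non-compact groups.
Section~\ref{sec:cubic} interprets the cubic form, and Section~\ref{sec:so3}
proves Theorem~\ref{thm:so3}. The appendix gives the analogue of
Theorem~\ref{thm:free} for odd primes, where division algebras replace compact
groups.

\section{Valuations and degrees}
\label{sec:val}

By a \emph{variety} we mean an integral affine scheme $Y$ of finite type over
$\R$, with coordinate ring $\cO(Y)$ and function field $\R(Y)$. An $\R$-algebra
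is \emph{bounded} if it has finitely many generators whose squares add up to a
real number. Quotients and tensor products of bounded algebras are bounded. If
$\cO(Y)$ is bounded, then $Y(\R)$ is compact.

\begin{lemma}\label{lemma:real}
Let $\Psi:Y\to Z$ be a morphism of varieties of equal dimension, with $\cO(Y)$
bounded.
\begin{enumerate}
\item[(i)] If $\Psi$ is dominant of odd degree, then $\Psi(Y(\R))$ contains the
closure of the set of nonsingular real points of $Z$.
\item[(ii)] Suppose that $Y$ and $Z$ are nonsingular, that $Z(\R)$ is non-empty,
compact and connected, and that $Y(\R)\to Z(\R)$ has non-zero degree mod~$2$.
Then $\Psi$ is dominant of odd degree.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper Zariski closed subset of $Z$ is nowhere dense in the manifold of
nonsingular real points. In (ii) the map is onto $Z(\R)$, so it is dominant. In
both cases, then, $\Psi$ is finite \'etale of degree $\delta=[\R(Y):\R(Z)]$ over
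a dense Zariski open set $U\subset Z$. Complex conjugation acts on the $\delta$
points above a point of $U(\R)$, so the number of real ones is congruent to
$\delta$ mod~$2$. This proves (ii). It also proves (i), since $\Psi(Y(\R))$ is
compact.
\end{proof}

For the rest of this section $E$ is a finite elementary abelian $2$-group. An
\emph{$E$-field} is an extension of $\R$ on which $E$ acts by
$\R$-automorphisms. All valuation rings are assumed to contain $\R$. We call an
$E$-field \emph{anchored} if it has an $E$-invariant valuation ring with residue
field $\R$.

An anchored field is formally real, and its invariant subfields containing $\R$
are anchored. If an $E$-field has an invariant valuation ring with anchored
residue field, then it is itself anchored, by composition of places. We also
recall that an extension of odd degree of a formally real field is formally
real.

\begin{lemma}\label{lemma:bounded}
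Let $V$ be a valuation ring of a field $K$ whose residue field is formally real.
Then every $\R$-homomorphism from a bounded algebra to $K$ takes values in $V$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n\in K$ satisfy $\sum x_i^2\in\R$, and let $x_1$ have the least
value among them. If $x_1\notin V$, then dividing by $x_1^2$ and reducing
expresses $-1$ as a sum of squares in the residue field.
\end{proof}

\begin{lemma}\label{lemma:regular}
Let $E$ act on a regular local $\R$-algebra $S$. Then the fraction field of $S$
has an invariant valuation ring which dominates $S$ and has the same residue
field as $S$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$, the case of a field being trivial. The maximal
ideal $\fm$ is the direct sum of its $E$-eigenspaces, so there is an eigenvector
$z\in\fm\setminus\fm^2$. The ring $S/(z)$ is regular, and $E$ acts on it. The
localization $S_{(z)}$ is an invariant discrete valuation ring whose residue
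field is the fraction field of $S/(z)$. Compose its place with the one given by
the induction hypothesis.
\end{proof}

Let $L/K$ be a finite extension and $V$ a valuation ring of $K$. For an extension
$W$ of $V$ to $L$, let $n(W)$ be the product of the ramification index and the
residue degree. Since the residue characteristic is zero, there is no defect
\cite[\S20]{En}:
\begin{equation}\label{eqn:fund}
[L:K]=\sum_W n(W).
\end{equation}

\begin{lemma}\label{lemma:parity}
Let $L/K$ be a finite extension of $E$-fields and $V$ an invariant valuation ring
of $K$. Then $[L:K]$ is congruent mod~$2$ to the number of invariant extensions
$W$ of $V$ with $n(W)$ odd. In particular, if $K$ is anchored and $[L:K]$ is odd,
then $L$ is anchored.
\end{lemma}

\begin{proof}
The group $E$ permutes the terms of \eqref{eqn:fund} and preserves $n(W)$. Every
orbit with more than one element has even size. For the last statement, note
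that $\R$ has no proper extension of odd degree.
\end{proof}

\section{Representations near a finite $2$-group}
\label{sec:local}

Let $G$ be a compact connected Lie group. Its real representative functions form
the coordinate ring of a connected real algebraic group $\bG$ with $\bG(\R)=G$,
and every automorphism of the Lie group $G$ acts on $\bG$. This ring is generated
by the matrix entries of a faithful orthogonal representation, so it is bounded.

For a finitely generated group $\pi$, the functor $S\mapsto\Hom(\pi,\bG(S))$ on
commutative $\R$-algebras is represented by a quotient $\cO(\pi)$ of a tensor
power of $\cO(\bG)$. Hence $\cO(\pi)$ is bounded. Its spectrum is $\cR(\pi)$. We
make no distinction between a representation $\pi\to\bG(S)$ and the
corresponding homomorphism $\cO(\pi)\to S$.

\begin{lemma}\label{lemma:E}
There is a finite elementary abelian $2$-group $E$ of automorphisms of $G$ whose
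fixed subgroup $G^E$ is a finite $2$-group.
\end{lemma}

\begin{proof}
Choose a maximal torus $T$ and a Chevalley involution $\theta$ of $G$, so that
$\theta^2=1$ and $\theta(t)=t^{-1}$ for $t\in T$ (see \cite{Ad}). Let $T_2$ be the
group of all $t\in T$ such that $t^2$ lies in the centre $Z(G)$. Let $E$ be
generated by $\theta$ and the conjugations by elements of $T_2$. For $t\in T_2$,
conjugation by $t$ equals conjugation by $t^{-1}$. Therefore $E$ is elementary
abelian.

The character group of $T/Z(G)$ is the root lattice $Q$, and each root belongs to
a basis of $Q$. Hence each root is non-trivial on $T_2$. It follows that the
centralizer $C$ of $T_2$ has identity component $T$. Then $C/T$ is a subgroup of
the Weyl group which acts trivially on $T_2/Z(G)=\Hom(Q,\pm1)$. A finite group of
automorphisms of $Q$ acting trivially on $Q/2Q$ is a $2$-group. Finally,
$G^E\subset C$ and $G^E\cap T=\{t\in T:t^2=1\}$.
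\end{proof}

We fix this group $E$. For $\SO(3)=\Sp(1)/\pm1$ we may take it to consist of the
conjugations by the quaternions $1,i,j,k$, and then $G^E$ is a Klein four-group.
The group $E$ acts on $\cR(\pi)$, naturally in $\pi$, and the real fixed points
are the homomorphisms $\pi\to G^E$.

A $2$-equivalence $A\to B$ induces a bijection $\Hom(B,P)\to\Hom(A,P)$ for every
finite $2$-group $P$. We need the same statement for another class of targets.

\begin{lemma}\label{lemma:nil}
Let $f:A\to B$ be a $2$-equivalence and $U$ a uniquely divisible nilpotent group.
Then $\Hom(B,U)\to\Hom(A,U)$ is bijective.
\end{lemma}

\begin{proof}
Let $U$ have class $c$, and let $A'$ and $B'$ be the largest torsion-free
quotients of $A$ and $B$ of class at most $c$. It is enough to show that
$A'\to B'$ is injective with image of finite index, for then $A'$ and $B'$ have
the same rational Malcev completion.

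Since $f$ is onto on mod~$2$ homology in degree one, its image in $H_1(B;\Z)$ has
finite index. As $B'$ is nilpotent, the image of $A'$ in $B'$ has finite index.

Suppose that $a\in A$ is non-trivial in $A'$ and that $f(a)$ is trivial in $B'$.
For some $m\ge1$ the element $f(a^m)$ is then trivial in every quotient of $B$ of
class at most $c$. By Gruenberg's theorem \cite{Gr}, $A'$ has a quotient $P$ which
is a finite $2$-group and in which $a^m$ is non-trivial. The map $A\to P$ factors
through $B$, and $P$ has class at most $c$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:etale}
Let $f:A\to B$ be a $2$-equivalence. Every homomorphism $\rho_0:A\to G^E$ has a
unique extension $\phi_0:B\to G^E$, and the morphism $\cR(B)\to\cR(A)$ is \'etale
at $\phi_0$.
\end{prop}

\begin{proof}
The first statement holds because $G^E$ is a finite $2$-group. For the second, it
suffices to show that the completed local rings at $\rho_0$ and $\phi_0$ are
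isomorphic. So let $S$ be an Artinian local $\R$-algebra with residue field $\R$,
and let $\rho:A\to\bG(S)$ lift $\rho_0$. We must show that $\rho$ has exactly one
extension to $B$ that lifts $\phi_0$.

The kernel $U$ of $\bG(S)\to G$ is a uniquely divisible nilpotent group. Put
$A_0=\ker\rho_0$ and $B_0=\ker\phi_0$, so that $A_0=f^{-1}(B_0)$ and
$B=f(A)B_0$. These subgroups are normal of $2$-power index. Their pro-$2$
completions are therefore the corresponding open subgroups of $\hat A$ and
$\hat B$, and $A_0\to B_0$ is a $2$-equivalence. By Lemma~\ref{lemma:nil},
$\rho|_{A_0}$ has a unique extension $\psi:B_0\to U$.

The only possible extension of $\rho$ lifting $\phi_0$ is thus
\[\phi(f(a)b):=\rho(a)\psi(b),\qquad a\in A,\ b\in B_0.\]
This is well defined, since $A_0=f^{-1}(B_0)$. For fixed $a$, the homomorphisms
$b\mapsto\psi(f(a)bf(a)^{-1})$ and $b\mapsto\rho(a)\psi(b)\rho(a)^{-1}$ from $B_0$
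to $U$ agree on $f(A_0)$. They are equal by Lemma~\ref{lemma:nil}, and so $\phi$
is a homomorphism.
\end{proof}

\section{Proofs of Theorems~\ref{thm:free} and \ref{thm:ext}}
\label{sec:ext}

Both theorems come from the following statement about representations over
fields.

\begin{prop}\label{prop:lift}
Let $f:A\to B$ be a $2$-equivalence, $K$ an anchored $E$-field, and
$\rho:\cO(A)\to K$ an equivariant homomorphism. Then $\rho$ extends to a
homomorphism $\psi:\cO(B)\to L$, where $L/K$ is a finite extension of odd degree.
\end{prop}

\begin{proof}
Let $V$ be an invariant valuation ring of $K$ with residue field $\R$. By
Lemma~\ref{lemma:bounded}, $\rho$ takes values in $V$. Its reduction $\rho_0$ is a
real fixed point of $\cR(A)$, that is, a homomorphism $A\to G^E$. Let
$\phi_0:B\to G^E$ be its extension. Proposition~\ref{prop:etale} and Hensel's
lemma give the following.
\begin{itemize}
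\item[$(*)$] If $S$ is a henselian local $\R$-algebra with residue field $\R$, then
every homomorphism $\cO(A)\to S$ reducing to $\rho_0$ has a unique extension
$\cO(B)\to S$ reducing to $\phi_0$.
\end{itemize}

Let $(K^h,V^h)$ be the henselization of $(K,V)$. It is an algebraic extension with
the same value group and residue field, and by its universal property the action
of $E$ extends to it \cite[\S5.2]{EP}. By $(*)$, $\rho$ has a unique extension
$\psi:\cO(B)\to V^h$ reducing to $\phi_0$. Uniqueness implies that $\psi$ is
equivariant. Let $L\subset K^h$ be the field generated by $K$ and the image of
$\psi$. It is a finite extension of $K$, invariant under $E$. The ring
$W_0:=L\cap V^h$ is an invariant extension of $V$ with $n(W_0)=1$. By
Lemma~\ref{lemma:parity}, it remains to show that every invariant extension $W$ of
$V$ to $L$ with $n(W)$ odd equals $W_0$.

The residue field of $W$ has odd degree over $\R$, so it is $\R$. By
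Lemma~\ref{lemma:bounded}, $\psi$ takes values in $W$. Since $\psi$ is equivariant
and $W$ is invariant, the reduction of $\psi$ with respect to $W$ is a
homomorphism $B\to G^E$. It extends $\rho_0$, so it is $\phi_0$.

Let $(L^h,W^h)$ be the henselization of $(L,W)$. By the universal property of
$K^h$ there is an embedding $\iota:K^h\to L^h$ over $K$ with
$\iota^{-1}(W^h)=V^h$. Both $\psi$ and $\iota\circ\psi$ are homomorphisms
$\cO(B)\to W^h$ which extend $\rho$ and reduce to $\phi_0$. They are equal by
$(*)$. Hence $\iota$ restricts to the inclusion of $L$ in $L^h$, and
\[W=L\cap\iota^{-1}(W^h)=L\cap V^h=W_0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We first find an $E$-invariant nonsingular scheme point $z$ of $\cR(A)$ which lies
on $Z$ and has anchored residue field. If $\rho$ takes values in $G^E$, take
$z=\rho$. Otherwise $\rho$ factors through a homomorphism from $A$ to a free group,
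which we may assume has finite rank $k$. This homomorphism gives an equivariant
morphism $\bG^k\to\cR(A)$. Let $z$ be the image of the generic point. It is
invariant. Its closure contains $\rho$, so it is nonsingular and lies on $Z$. Its
residue field is an invariant subfield of $\R(\bG^k)$. The latter is anchored, by
Lemma~\ref{lemma:regular} applied at the identity.

Since $Z$ is the only component through $z$, it is invariant.
Lemma~\ref{lemma:regular}, applied to the local ring of $Z$ at $z$, shows that
$K:=\R(Z)$ is anchored. Apply Proposition~\ref{prop:lift} to the tautological
homomorphism $\cO(A)\to K$. The image of $\psi$ is the coordinate ring of a closed
subvariety $Y\subset\cR(B)$, and $K\subset\R(Y)\subset L$. So $Y\to Z$ is dominant
of odd degree. The last statement of the theorem follows from
Lemma~\ref{lemma:real}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
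By adding elements we may assume that the $\bar\ga_i$ form a basis of $H_1(\pi)$.
Let $f:F_r\to\pi$ send the generators of the free group to the $\ga_i$. Then
$\hat F_r\to\hat\pi$ is a surjection between free pro-$2$ groups of rank $r$, hence
an isomorphism. The scheme $\cR(F_r)=\bG^r$ is irreducible and nonsingular. Apply
Theorem~\ref{thm:ext} with $\rho$ trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
For free $A$ the first statement has just been proved. Let $A$ be a surface group
and $G=\U(N)$. The complexification of $\cR(A)$ is $\Hom(A,\mathrm{GL}_N(\C))$,
which is irreducible \cite{RBC}. Irreducible representations are nonsingular
points \cite{Gol}. Some irreducible unitary representation factors through a free
group, since $A$ maps onto $F_2$. Finally, the irreducible representations are
dense in $\Hom(A,\U(N))$, because their classes form a non-empty Zariski open
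subset of the irreducible moduli space of unitary bundles \cite{NS,Se}.
Theorem~\ref{thm:ext} now shows that every representation extends.

For the second statement, let $A\to P$ be a finite quotient. Embed $P$ in some
$\U(N)$ and extend to $\phi:B\to\U(N)$. The finitely generated linear group
$\phi(B)$ is residually finite, so $P$ embeds in one of its finite quotients. Thus
the profinite topology of $B$ induces that of $A$.
\end{proof}

The degree of a component does not depend on the real form. This gives a result
for non-compact groups as well.

\begin{cor}
Let $\pi$ and $\ga_1,\dots,\ga_r$ be as in Theorem~\ref{thm:free}, and let $\bH$ be
a connected reductive real algebraic group. Then the image of the evaluation map
$\Hom(\pi,\bH(\R))\to\bH(\R)^r$ contains a dense open set.
\end{cor}

\begin{proof}
We may again assume that the $\bar\ga_i$ form a basis. Choose a compact group $G$
with $\bG_\C\cong\bH_\C$. Construct $Y$ as above from a valuation centred at the
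identity of $\bG^r$, so that $Y$ contains the trivial representation. Since
$\R(Y)$ is formally real, $Y_\C$ is irreducible. By Proposition~\ref{prop:etale} it
is the unique component of $\Hom(\pi,\bH_\C)$ through the trivial representation.
It is therefore preserved by the complex conjugation belonging to $\bH$. Above a
generic point of $\bH(\R)^r$ it has an odd number of points, and the conjugation
fixes one of them.
\end{proof}

\section{A formula for the cubic form}
\label{sec:cubic}

From now on $G=\SO(3)=\Sp(1)/\pm1$. Write $\pi=F/R$, where $F$ is free on
$y_1,\dots,y_n$. There is a natural exact sequence
\begin{equation}\label{eqn:five}
0\to H_2(\pi)\to R/R^2[F,R]\to H_1(F)\to H_1(\pi)\to0.
\end{equation}
The kernel of $F\to H_1(F)$ is generated by squares. So every $\si\in H_2(\pi)$ is
represented by a relator
\[v=u_1^2\cdots u_l^2\in R,\]
where we may assume $l\ge2$. This relator defines a map from the closed
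non-orientable surface of genus $l$ to $B\pi$. By naturality of \eqref{eqn:five},
the map carries the fundamental class to $\si$. The cohomology ring of the surface
gives $\la\al\cup\beta,\si\ra=\sum_i\al(u_i)\beta(u_i)$, and hence
\begin{equation}\label{eqn:cubic}
c(\si)=\bar u_1^3+\cdots+\bar u_l^3.
\end{equation}

Let $\mathrm{sq}:\SO(3)\to\Sp(1)$ be the map $\pm q\mapsto q^2$. Regard each word
$u\in F$ as a map $G^n\to G$, and define
\[\tilde v:G^n\to\Sp(1),\qquad
\tilde v(g):=\mathrm{sq}(u_1(g))\cdots\mathrm{sq}(u_l(g)).\]
This is an $E$-equivariant morphism of varieties which lifts $v$. If $g$
corresponds to a representation $\phi$ of $\pi$, then $\tilde v(g)=\pm1$ is the
obstruction to lifting to $\Sp(1)$ the induced flat bundle on the surface. Thus
\begin{equation}\label{eqn:w2}
\tilde v(g)=(-1)^{\la w_2(\phi),\si\ra}.
\end{equation}
This is the description of $w_2$ by relators that is also used in \cite{Fr}.

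Let $\xi\in H^1(G)$ and $\omega\in H^3(\Sp(1))$ be the generators. We identify
$H^*(G^n)$ with $\cA(H_1(F))$ by letting $\bar y_a$ correspond to the class $\xi$ of
the $a$th factor.

\begin{lemma}\label{lemma:pull}
In $\cA(H_1(F))$ one has $u^*\xi=\bar u$ for all $u\in F$, and
$\tilde v^*\omega=\sum_i\bar u_i^3$.
\end{lemma}

\begin{proof}
The classes $\xi$ and $\omega$ are primitive, so their pull-backs are additive under
pointwise products of maps. This gives the first formula. A generic unit quaternion
has exactly two square roots $\pm q$. So $\mathrm{sq}$ has degree one mod~$2$, and
$\mathrm{sq}^*\omega=\xi^3$. This gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:so3}}
\label{sec:so3}

We first count solutions of finitely many of the relators, and then show that
enough of these solutions satisfy all the others.

Represent $\si_1,\dots,\si_s$ by products of squares $v_1,\dots,v_s\in R$. Choose
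$v_{s+1},\dots,v_m\in R$ whose classes form a basis for the kernel of
$H_1(F)\to H_1(\pi)$, and put
\[\pi':=\la y_1,\dots,y_n\mid v_1,\dots,v_m\ra.\]
Let $\overline R$ be the closure of $R$ in $\hat F$. By \eqref{eqn:five} and its
pro-$2$ analogue, the $v_j$ span $\overline R/\overline R^2[\hat F,\overline R]$.
They therefore generate $\overline R$ as a closed normal subgroup
\cite[I.4.3]{Ser}. So the projection $\pi'\to\pi$ is a $2$-equivalence.

Lift each $\ga_i$ to $z_i\in F$. Let $N_1$ and $N_2$ be the real algebraic groups
belonging to $\Sp(1)^s\times G^{m-s}$ and to $G^k$, and consider the equivariant
morphism
\[\Psi=(\Psi_1,\Psi_2):\bG^n\to N:=N_1\times N_2,\]
\[\Psi_1:=(\tilde v_1,\dots,\tilde v_s,v_{s+1},\dots,v_m),\qquad
\Psi_2:=(z_1,\dots,z_k).\]
By Lemma~\ref{lemma:pull} and \eqref{eqn:cubic}, the top class of $N(\R)$ pulls
back to
\[\Omega=\bar v_{s+1}^3\cdots\bar v_m^3\cdot\Theta\in\cA(H_1(F)),\]
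where $\Theta$ maps to the product \eqref{eqn:hyp} in $\cA(H_1(\pi))$. Extending
$\bar v_{s+1},\dots,\bar v_m$ to a basis of $H_1(F)$, we see that $\Omega\neq0$.
Choose a monomial $\bar y_1^{d_1}\cdots\bar y_n^{d_n}$ that occurs in $\Omega$.

As a variety, $\bG$ is the complement of the quadric $q_0^2+\dots+q_3^2=0$ in
projective $3$-space, and $E$ acts by changing signs of the coordinates. For
$0\le d\le3$ let $P_d\subset\bG$ be defined by $q_a=0$ for $a>d$. Then
\[M:=P_{d_1}\times\cdots\times P_{d_n}\subset\bG^n\]
is a nonsingular invariant subvariety with $\dim M=\dim N$. The chosen monomial
evaluates to $1$ on $M(\R)$, and all other monomials of that degree evaluate to
$0$. So $M(\R)\to N(\R)$ has non-zero degree mod~$2$. By
Lemma~\ref{lemma:real}(ii), $\R(M)$ is an extension of $\R(N)$ of odd degree.

Let $\epsilon:=((-1)^{\eta_1},\dots,(-1)^{\eta_s},1,\dots,1)$, a fixed point of $E$
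in $N_1$. Apply Lemma~\ref{lemma:regular} at the generic point of
$\{\epsilon\}\times N_2$. We obtain an invariant valuation ring of $\R(N)$, centred
at that point, with residue field $\R(N_2)$. By Lemma~\ref{lemma:parity} it has an
invariant extension $W$ to $\R(M)$ whose residue field $L$ has odd degree over
$\R(N_2)$. The field $\R(N_2)$ is anchored, by Lemma~\ref{lemma:regular} at the
identity. So $L$ is anchored by Lemma~\ref{lemma:parity}, and in particular it is
formally real.

Lemma~\ref{lemma:bounded} now gives $\cO(M)\subset W$, and reduction yields an
equivariant homomorphism $\psi:\cO(M)\to L$. Its kernel defines a subvariety
$Y\subset M$ with
\[\Psi_1(Y)=\{\epsilon\},\qquad\R(N_2)\subset\R(Y)\subset L.\]
Thus $Y\subset\cR(\pi')$, and $\Psi_2:Y\to N_2$ is dominant of odd degree.

We claim that $Y\subset\cR(\pi)$. Reduce $\psi$ once more, using an invariant
valuation ring of $L$ with residue field $\R$. This is possible by
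Lemma~\ref{lemma:bounded}, and it gives a real fixed point $\phi_0\in Y$. Let
$\fp\subset\fm\subset\cO(\pi')$ be the prime ideals of $Y$ and $\phi_0$, and let $I$
be the ideal of the closed subscheme $\cR(\pi)\subset\cR(\pi')$. By
Proposition~\ref{prop:etale}, $\phi_0$ lies in $\cR(\pi)$ and the inclusion is
\'etale there. Hence $I_\fm=0$. So each element of $I$ is annihilated by an element
outside $\fm$, and therefore lies in $\fp$. This proves the claim.

By Lemma~\ref{lemma:real}(i) there is a point $\phi\in Y(\R)$ with
$\Psi_2(\phi)=(t_1,\dots,t_k)$. It is a representation of $\pi$ with
$\phi(\ga_i)=t_i$. Since $\Psi_1(\phi)=\epsilon$, formula \eqref{eqn:w2} gives
$\la w_2(\phi),\si_j\ra=\eta_j$ for all $j$.\qed

\appendix

\section{Other primes and division algebras}

The prime $2$ entered because formal reality is preserved by extensions of odd
degree. Likewise, a division algebra of $p$-power degree remains a division
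algebra over extensions of degree prime to $p$. Write $\SL_1(D)$ for the group of
elements of reduced norm one in $D$.

\begin{thm}
Let $p$ be a prime, $\pi$ a finitely generated group, and $f:F_r\to\pi$ a
homomorphism inducing an isomorphism of pro-$p$ completions. Let $D$ be a central
division algebra of degree $n=p^j$ over a field $k$ of characteristic zero. Then
every homomorphism $F_r\to\SL_1(D)$ extends to a homomorphism
$\pi\to\SL_1(D\otimes_kk')$ for some finite extension $k'/k$ of degree prime
to~$p$.
\end{thm}

\begin{proof}
Lemma~\ref{lemma:bounded} has the following substitute. Let $W\supset k$ be a
valuation ring of a field $L$ whose residue field $\kappa$ has finite degree prime
to $p$ over $k$. Then $\SL_1(D\otimes L)\subset D\otimes W$. Otherwise, dividing an
element by its coordinate of least value and reducing would give a non-zero
element of reduced norm zero in the division algebra $D\otimes\kappa$.

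Lemma~\ref{lemma:nil} holds for $p$ with the same proof. So restriction from $\pi$
to $F_r$ is \'etale at the trivial representation. The unique component $Y$ through
that point is geometrically irreducible, and it maps dominantly to $\SL_1(D)^r$
with some finite degree $\delta$. This degree can be computed over an algebraically
closed field, so it depends only on $f$ and $n$.

We show that $\delta\equiv1$ mod~$p$. For this take $k=\C(a,b)$, and let $D$ be the
symbol algebra generated by $x,y$ with $x^n=a$, $y^n=b$ and $yx=\zeta xy$, where
$\zeta$ is a primitive $n$th root of unity. Let $E\cong(\Z/n)^2$ be generated by the
conjugations by $x$ and $y$. Its action on any $k$-vector space is diagonalizable.
So the proof of Lemma~\ref{lemma:regular} gives an invariant valuation ring $V$ of
the function field of $\SL_1(D)^r$, centred at the identity and with residue field
$k$. As in Proposition~\ref{prop:lift}, Hensel's lemma gives an invariant extension
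$W_0$ to $k(Y)$ with $n(W_0)=1$, and it is the only extension centred at the trivial
representation.

Let $W$ be any invariant extension with $n(W)$ prime to $p$, and let $\kappa$ be its
residue field. The degree $[\kappa:\kappa^E]$ is a power of $p$ that divides
$[\kappa:k]$, so $E$ acts trivially on $\kappa$. By the first paragraph, the generic
representation on $Y$ can be reduced with respect to $W$. The reduction commutes
with $x$ and $y$, so it takes values in the $n$th roots of unity. It is trivial on
$F_r$, hence trivial. Thus $W=W_0$, and \eqref{eqn:fund} gives $\delta\equiv1$
mod~$p$.

Now let $k$ and $D$ be arbitrary, and let $t\in\SL_1(D)^r$. Choose a valuation ring
of the function field of $\SL_1(D)^r$ that is centred at $t$ and has residue field
$k$. By \eqref{eqn:fund}, some extension of it to $k(Y)$ has a residue field $k'$ of
degree prime to $p$. Reducing the generic representation with respect to this
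extension gives the required homomorphism.
\end{proof}

For $p=2$, $k=\R$ and $D$ the quaternions, this is Theorem~\ref{thm:free} for
$G=\Sp(1)$.

\end{document}
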